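\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\def\<{\langle}
\def\>{\rangle}
\def\ot{\otimes}
\def\E{{\sf E}}
\def\PP{{\sf P}}
\def\RR{{\rm R}}
\def\fun{{\sf f}}
\def\bbb{\mathbb{B}}
\def\ccc{\mathbb{C}}
\def\CC{{\bf C}}
\def\bu{\bar u}
\def\bv{\bar v}
\def\bt{\bar t}
\def\cV{\mathcal{V}}
\def\cA{\mathcal{A}}
\def\cI{\mathcal{I}}
\def\cF{\mathcal{F}}
\def\vt{\vartheta}
\def\om{\omega}
\newcommand{\so}{{\scriptscriptstyle\rm I}}
\newcommand{\st}{{\scriptscriptstyle\rm II}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\begin{center}
{\LARGE\bf Correlation functions in models with $GL(3)$ $R$-matrix.\\[1ex]
Hardness at short distance}
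\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

\begin{abstract}
We consider inhomogeneous spin chains with the rational or the trigonometric $GL(3)$ $\RR$-matrix. In $GL(2)$ chains the mean value of any operator of bounded range in a Bethe eigenstate can be found from the Bethe parameters in polynomial time. We prove that in $GL(3)$ chains this problem is $\#$P-hard already for a nearest-neighbour operator, and also for a $GL(3)$-invariant operator on four sites. Thus the multiple sum and determinant representations of $GL(2)$ correlation functions have no general analogue in higher rank, unless the permanent can be computed in polynomial time. The proof rests on an exact formula for all local mean values of the $\mathfrak{sl}_3$ Gaudin model in terms of currents of level zero.
\end{abstract}

\section{Introduction}

The Bethe ansatz describes an eigenvector of a spin chain, which has exponentially many components, by a short list of Bethe parameters. For models based on $GL(2)$ this list also gives efficient access to local observables. By the determinant formula for scalar products \cite{Sl}, the mean value of an operator acting on $m$ neighbouring sites is a multiple sum of small determinants built from the inverse Gaudin matrix. The number of summations and the size of the determinants depend on $m$ only \cite{KMT}. This leads to multiple integral representations \cite{KMT,GKS}, and the correlation functions even factorize \cite{JMS}.

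Extending these results to higher rank is a main goal of the nested algebraic Bethe ansatz \cite{KulRes}. Scalar products of $GL(3)$ Bethe vectors were written as sums over partitions by Reshetikhin \cite{Res} in the rational case, and by Pakuliak, Ragoucy and Slavnov \cite{PRS1,PRS2} in the trigonometric case. Determinant formulas are known for norms \cite{Res,HLPRS}, for one-site form factors of the rational chain \cite{BPRS,PRS3}, and for some other matrix elements \cite{Sl15,GLRV}. For the ground state of the infinite chain there are vertex operator formulas \cite{Koy} and explicit results on up to three sites \cite{BHN,RK}.

For a general eigenstate, mean values can be expanded in principal minors of the Gaudin matrix \cite{PT,HPP}, but the expansion has exponentially many terms. Certain antisymmetrized products of densities and currents have factorized mean values in any integrable chain \cite{Fuk1,Fuk2}, and it is asked in \cite{Fuk2} how far such factorization extends. Whether all short-distance correlation functions of a $GL(3)$ eigenstate have a compact representation has remained open.

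In the present paper we give a negative answer, under the standard assumption that permanents are hard to compute. We show that an efficient formula for the single nearest-neighbour correlator $\<\E_{11}\ot\E_{11}\>$ would compute the permanent. The solution of the Bethe equations is supplied as part of the input, and the operator is fixed. The difficulty therefore comes neither from the spectral problem nor from large distances. Both the rank and the range are the smallest possible, in view of \cite{KMT,BPRS}.

We use two tools. The first one is a closed formula for the coefficients of the expansion in principal minors in the Gaudin limit. They turn out to be correlation functions of $\mathfrak{sl}_3$ currents of level zero. Its derivation starts from a Gauss decomposition in the loop group, an idea used by Sklyanin \cite{Skl} for $\mathfrak{sl}_2$. The formula turns each Bethe parameter into a Virasoro field of central charge $-2$. The second tool is the fusion of these fields. Parameters of one type generate only free fermions. We show that a bounded number of parameters of both types can be fused into an interaction vertex for these fermions, and we build the permanent from such vertices. That non-Gaussian fermionic amplitudes can encode permanents is known in other settings, see e.g.\ \cite{Iva}.

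The paper is organized as follows. Section~\ref{S-back} describes the chains and their Gaudin limit. The main results are stated in section~\ref{S-main}. The formula for mean values is derived in section~\ref{S-mean}. Section~\ref{S-fus} deals with the fusion of Bethe parameters, and section~\ref{S-per} gives the reduction from the permanent. Three technical lemmas are proved in the appendices.

\section{General background}\label{S-back}

\subsection{The model}

Let $\E_{ij}$ be the $3\times3$ matrix units and $\PP$ the permutation. The rational $\RR$-matrix is $\RR(u,v)=1+c\,\PP/(u-v)$, and we set $\fun(u,v)=1+c/(u-v)$ for it. The trigonometric $\RR$-matrix is
\begin{equation}
\RR(u,v)=\fun(u,v)\sum_i\E_{ii}\ot\E_{ii}+\sum_{i\ne j}\E_{ii}\ot\E_{jj}
+\frac{q-q^{-1}}{u-v}\sum_{i<j}\bigl(u\,\E_{ij}\ot\E_{ji}+v\,\E_{ji}\ot\E_{ij}\bigr),
\end{equation}
with $\fun(u,v)=(qu-q^{-1}v)/(u-v)$. The chain has the monodromy matrix $T(u)=\RR_{0L}(u,\xi_L)\cdots\RR_{01}(u,\xi_1)$. The vacuum $|0\>$ is the tensor power of the first basis vector of $\CC^3$.

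We use the notation of \cite{PRS1}. Sets are marked by a bar, $\bu_j=\bu\setminus u_j$, and a set in the argument of $\fun$ or $T_{ij}$ means the product over this set. For $\#\bu=a$ and $\#\bv=b$, the Bethe vectors of \cite{PRS0} reduce in this chain, up to scalar factors, to
\begin{equation}\label{BV}
\begin{aligned}
\bbb&=\sum{\sf K}^{(l)}_b(\bv|\bu_\so)\,\fun(\bu_\so,\bu_\st)\,T_{13}(\bu_\so)T_{12}(\bu_\st)|0\>,\\
\ccc&=\sum{\sf K}^{(r)}_b(\bv|\bu_\so)\,\fun(\bu_\so,\bu_\st)\,\<0|T_{21}(\bu_\st)T_{31}(\bu_\so).
\end{aligned}
\end{equation}
The sums run over partitions $\bu\Rightarrow\{\bu_\so,\bu_\st\}$ with $\#\bu_\so=b$. The functions ${\sf K}^{(l,r)}_b$ are the left and right Izergin determinants, which coincide in the rational case. These vectors are eigenvectors of $\tr T(w)$ if
\begin{equation}\label{BE}
\fun(u_j,\bar\xi)=\frac{\fun(u_j,\bu_j)}{\fun(\bu_j,u_j)}\,\fun(\bv,u_j),\qquad
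\fun(v_k,\bu)=\frac{\fun(v_k,\bv_k)}{\fun(\bv_k,v_k)} .
\end{equation}

\subsection{Currents of level zero}

Take distinct points $t_1,\dots,t_n$, elements $a_j\in\mathfrak{sl}_3$, and commuting variables $\vt_j$ with $\vt_j^2=0$. Set
\begin{equation}\label{gamma}
\gamma(z)=1+\sum_{k\ge1}\ \sum_{j_1,\dots,j_k}
\frac{\vt_{j_1}\cdots\vt_{j_k}\;a_{j_1}\cdots a_{j_k}}{(t_{j_1}-t_{j_2})\cdots(t_{j_{k-1}}-t_{j_k})(t_{j_k}-z)},
\end{equation}
where the indices are distinct. This function has poles only at the $t_j$, and
\begin{equation}\label{char}
\gamma(\infty)=1,\qquad \gamma(z)\Bigl(1-\frac{\vt_ja_j}{t_j-z}\Bigr)\ \text{ is regular at }z=t_j .
\end{equation}
By Liouville's theorem these properties determine $\gamma$. Applying this uniqueness to the coproduct, we see that $\gamma(z)$ is group-like. So it may be regarded as an element of $SL(3)$.

Attach $\mathfrak{sl}_3$-modules to points $z_l\ne t_j$, and let $w$ be a vector in their tensor product. The points $z_l$ may coincide. Define
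\begin{equation}
\<J_{a_1}(t_1)\cdots J_{a_n}(t_n)\>\,w=[\vt]\ \bigotimes\nolimits_l\gamma(z_l)\,w,
\end{equation}
where $[\vt]$ takes the coefficient of the product of all the nilpotent variables. Taking residues in $t_1$ gives the Ward identity
\begin{equation}\label{Ward}
\Bigl\<\prod_{j\ge1}J_{a_j}(t_j)\Bigr\>w=\sum_l\Bigl\<\prod_{j>1}J_{a_j}(t_j)\Bigr\>\frac{a_1^{(l)}w}{t_1-z_l}
+\sum_{k>1}\Bigl\<\frac{J_{[a_1,a_k]}(t_k)}{t_1-t_k}\prod_{j\ne1,k}J_{a_j}(t_j)\Bigr\>w .
\end{equation}
Thus these are correlation functions of currents of level zero.

\subsection{The Gaudin limit}

Put $\bt=\{\bu,\bv\}$ and $n=a+b$. Let $(e_j,f_j)=(\E_{12},\E_{21})$ for $t_j\in\bu$, and $(e_j,f_j)=(\E_{23},\E_{32})$ for $t_j\in\bv$. We identify the Cartan subalgebra $\mathfrak h$ with its dual by the trace form, so that $\alpha_j=[e_j,f_j]$ is a simple root.

In the Gaudin model, modules with highest weights $\mu_l$ sit at points $z_l$. We write $\lambda(z)=\sum_l\mu_l/(z-z_l)$. The Bethe vector is $B(\bt)=\<\prod_jJ_{f_j}(t_j)\>|0\>$, and $C(\bt)$ is its transpose with respect to the Shapovalov form. The Bethe equations are
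\begin{equation}\label{GBE}
(\alpha_j,\lambda(t_j))=\sum_{k\ne j}\frac{(\alpha_j,\alpha_k)}{t_j-t_k}.
\end{equation}
If they hold and the $z_l$ are distinct, then $B(\bt)$ and $C(\bt)$ are right and left eigenvectors of the $l$th Gaudin Hamiltonian. The eigenvalue is the vacuum one minus $\sum_j(\mu_l,\alpha_j)/(z_l-t_j)$ \cite{FFR}.

In the rational case the Gaudin limit is $c\to0$ with $z_l=\xi_l$. In the trigonometric case we set
\begin{equation}\label{scaling}
q=1+c^2/2,\qquad \xi_l=1+cz_l,\qquad \{\bu,\bv\}=\{1+ct_j\}.
\end{equation}
In both cases, in the additive variables, $\RR=1+c\,\PP/(z-z')+O(c^2)$, and the first order of \eqref{BE} is \eqref{GBE}. Further, $c^{-1}T_{1j}(t)\to\sum_l\E_{j1}^{(l)}/(t-z_l)$ for $j=2,3$, and $c^{-b}{\sf K}_b^{(l,r)}\to\per[1/(v_k-u_j)]$ by Borchardt's identity. Substituting these limits into \eqref{BV} gives exactly what one gets from $B(\bt)$ by removing the currents $J_{\E_{32}}$ with \eqref{Ward}. Hence
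\begin{equation}\label{Glim}
c^{-n}\,\bbb\to B(\bt),\qquad c^{-n}\,\ccc\to C(\bt).
\end{equation}

\section{Main results}\label{S-main}

Let an operator $O$ act on the first $m$ sites. Its mean value $\ccc\,O\,\bbb/\ccc\bbb$ is symmetric in $\bu$ and in $\bv$. It is also symmetric in $\xi_{m+1},\dots,\xi_L$, because the $\RR$-matrices that exchange these sites commute with $O$. It is therefore natural to describe an eigenstate by polynomials.

An {\it instance} consists of rational values of $c$ (or $q$) and of $\xi_1,\dots,\xi_m$, together with three polynomials with rational coefficients whose zeros are $\bar\xi$, $\bu$ and $\bv$. We require that the Bethe parameters are distinct and lie outside $\bar\xi$, that equations \eqref{BE} hold with all factors nonzero, and that $\ccc\bbb\ne0$. The mean value is then a rational number.

\begin{thm}\label{T-main}
Consider the chain with the rational $\RR$-matrix, or with the trigonometric $\RR$-matrix and $q$ part of the instance. Let $O$ be one of the operators
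\begin{equation}\label{ops}
\E_{11}^{(1)}\E_{11}^{(2)}\quad(\text{with }\xi_1=\xi_2),\qquad\qquad
\PP_{13}\PP_{24}\quad(\text{with }\xi_1=\xi_2,\ \xi_3=\xi_4).
\end{equation}
The permanent of any $N\times N$ matrix with entries $0$ and $1$ can be computed in time polynomial in $N$ from the mean values of $O$ in polynomially many instances. Hence computing this mean value is $\#{\rm P}$-hard.
\end{thm}

The last sentence uses Valiant's theorem that these permanents are $\#$P-complete \cite{Val}. A polynomial time evaluation of either correlator would in particular imply ${\rm P}={\rm NP}$. This applies to any representation by a bounded number of sums over the Bethe parameters, or by determinants or Pfaffians of polynomial size with efficiently computable entries. The theorem holds for all higher ranks as well, since the vectors \eqref{BV} are also Bethe vectors there.

{\sl Remark.} Our instances have complex parameters, but for formulas that are rational in the parameters this is no restriction. Let $a\ge2b$ and $L\ge2a+m$, as in our instances, and consider the solutions without exact strings. The second system \eqref{BE} gives independent linear conditions on the polynomial with zeros $\bu$. The first system then gives independent linear conditions on the polynomial with zeros $\xi_{m+1},\dots,\xi_L$. So these solutions form an irreducible variety, and a rational formula valid near one of them is valid for all.

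\smallskip

The second result concerns the Gaudin model with sites $\CC^3$. Attach the module ${\rm End}(\CC^3)$, with the adjoint action, to each of $z_1,\dots,z_m$. For a product $X$ of currents put
\begin{equation}
\<X\>_O=\tr\bigl(O\cdot\<X\>\rho\bigr),\qquad \rho=\E_{11}^{\ot m}.
\end{equation}
The Gaudin matrix is
\begin{equation}
G_{jk}=\frac{(\alpha_j,\alpha_k)}{(t_j-t_k)^2}\quad(j\ne k),\qquad
G_{jj}=-(\alpha_j,\lambda'(t_j))-\sum_{k\ne j}G_{jk}.
\end{equation}
We write $G_{S^c}$ for the matrix with the rows and columns in $S$ removed.

\begin{prop}\label{P-mean}
If $\bt$ satisfies \eqref{GBE}, then
\begin{equation}\label{mean}
C(\bt)\,O\,B(\bt)=\sum_{S\subset\{1,\dots,n\}}(-1)^{\#S}\det G_{S^c}\,
\Bigl\<\prod_{j\in S}:\!J_{f_j}J_{e_j}\!:(t_j)\Bigr\>_O .
\end{equation}
\end{prop}

For $O=1$ only the term $S=\emptyset$ survives, and we recover the norm formula $C(\bt)B(\bt)=\det G$ of \cite{MV}.

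\section{Derivation of the formula for mean values}\label{S-mean}

\subsection{Two different solutions}

Let $\bt'$ be a second set of parameters of the same types. Let $\gamma_-$ be the function \eqref{gamma} for the data $(f_j,t_j,\vt_j)$, and $\gamma_+$ the one for $(e_j,t'_j,\vt'_j)$. Since the inverse of $\gamma_+$ is its antipode, we have $(-1)^nC(\bt')=[\vt']\,\<0|\bigotimes_l\gamma_+(z_l)^{-1}$.

Consider the Gauss decomposition $\gamma_+^{-1}\gamma_-=m_-\,d\,m_+$, where $d$ is diagonal and $m_\mp$ are lower and upper unitriangular. A site not touched by $O$ contributes the factor $\exp(\mu_l,\log d(z_l))$. Therefore $C(\bt')\,O\,B(\bt)$ equals
\begin{equation}\label{F}
F_O(\bt'|\bt)=(-1)^n[\vt\vt']\;e^{\Sigma}\,\tr\Bigl(O\bigotimes_{l\le m}\pi(z_l)\Bigr),\qquad
\pi=\frac{\gamma_-\E_{11}\gamma_+^{-1}}{d_{11}},
\end{equation}
where
\begin{equation}\label{Sigma}
\Sigma=\sum_l(\mu_l,\log d(z_l))=-\oint\frac{dz}{2\pi i}\,(\lambda(z),\log d(z)).
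\end{equation}
The contour surrounds $\bt$ and $\bt'$. The last expression makes sense for any $\mathfrak h$-valued function $\lambda$ holomorphic near the Bethe parameters, and from now on we allow such functions.

\begin{lemma}\label{L-off}
If $\bt$ and $\bt'$ are disjoint and both satisfy \eqref{GBE}, then
\begin{equation}\label{off}
F_O(\bt'|\bt)=(-1)^n\Bigl\<\prod_{j=1}^nJ_{f_j}(t_j)J_{e_j}(t'_j)\Bigr\>_O .
\end{equation}
\end{lemma}

\begin{proof}
Put $\tau=t_j-z$. Near $t_j$ we have $\gamma_+^{-1}\gamma_-=r_-r_0r_+(1+\vt_jf_j/\tau)$, with regular Gauss factors $r_-,r_0,r_+$. Since $\alpha_j$ is simple, $r_+f_jr_+^{-1}$ is the sum of $f_j$, a multiple $s(z)\alpha_j$, and a strictly upper triangular matrix. Hence
\begin{equation}\label{local}
m_-=r_-\bigl(1+\vt_j\,r_0^{-\alpha_j}f_j/\tau\bigr),\qquad d=r_0\bigl(1+\vt_j\,s\,\alpha_j/\tau\bigr),
\end{equation}
where $r_0^{\alpha}=\exp(\alpha,\log r_0)$. The computation near $t'_j$ is the same. Thus $d=d_1d_2$ with
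\[
\log d_1=\sum_j\frac{\ell_j\alpha_j}{t_j-z},\qquad \log d_2=\sum_j\frac{\ell'_j\alpha_j}{t'_j-z},
\]
where $\ell_j$ is divisible by $\vt_j$, and $\ell'_j$ by $\vt'_j$. It follows that
\begin{equation}\label{Sigma2}
\Sigma=\sum_j\ell_j\,(\alpha_j,\lambda(t_j))+\sum_j\ell'_j\,(\alpha_j,\lambda(t'_j)).
\end{equation}

Put $g=\gamma_+m_-d_2=\gamma_-m_+^{-1}d_1^{-1}$. Then $\pi=g\E_{11}g^{-1}$ and $g(\infty)=1$. By \eqref{local}, near $t_j$ the function $g$ is a regular factor times $1+\tilde\vt_jf_j/\tau$, where
\begin{equation}\label{tilde}
\tilde\vt_j=\vt_j\,(d_2/r_0)^{\alpha_j}(t_j)=\vt_j\exp\Bigl(-\sum_{k\ne j}\ell_k\frac{(\alpha_k,\alpha_j)}{t_k-t_j}\Bigr).
\end{equation}
Similarly, near $t'_j$ it is a regular factor times $1+\tilde\vt'_je_j/(t'_j-z)$, with $\tilde\vt'_j$ given by the last expression in \eqref{tilde} with primes. By \eqref{char}, $g$ is the function \eqref{gamma} for all $2n$ points, with the variables $\tilde\vt_j,\tilde\vt'_j$. Therefore
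\begin{equation}\label{expand}
\tr\Bigl(O\bigotimes_{l\le m}\pi(z_l)\Bigr)=\sum_{I,I'}\ \prod_{j\in I}\tilde\vt_j\prod_{j\in I'}\tilde\vt'_j\,
\Bigl\<\prod_{j\in I}J_{f_j}(t_j)\prod_{j\in I'}J_{e_j}(t'_j)\Bigr\>_O .
\end{equation}

Substitute this into \eqref{F}. By \eqref{Sigma2} and \eqref{tilde}, the number $[\vt\vt']\,e^\Sigma\prod_I\tilde\vt_j\prod_{I'}\tilde\vt'_j$ is, up to a sign, the scalar product of the Bethe vectors with parameters $\{t_k\}_{k\notin I}$ and $\{t'_k\}_{k\notin I'}$. In this scalar product $(\alpha_k,\lambda(t_k))$ is replaced by
\[
(\alpha_k,\lambda(t_k))-\sum_{j\in I}\frac{(\alpha_k,\alpha_j)}{t_k-t_j}=\sum_{j\notin I,\ j\ne k}\frac{(\alpha_k,\alpha_j)}{t_k-t_j},
\]
and likewise for the primed set. So both smaller sets again satisfy the Bethe equations.

Suppose that they are not both empty. Since they are disjoint, we can choose a Verma module site for which the two eigenvalues of the Gaudin Hamiltonian differ. We then add further Verma module sites so that $\lambda$ takes the required values; this is a linear problem with a Cauchy matrix. In the resulting model the two vectors are orthogonal. Hence only the term of \eqref{expand} with $I=I'=\{1,\dots,n\}$ contributes, and its coefficient is $1$.
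\end{proof}

\subsection{The diagonal limit}

Expression \eqref{F} is continuous at $\bt'=\bt$. There the polar part of $\log d$ at $t_j$ is proportional to $\alpha_j$ and has order at most two. The coefficient of $\alpha_j/(t_j-z)^2$ is divisible by $\vt_j\vt'_j$ and equals $-\vt_j\vt'_j$ plus terms of higher degree. Consequently, for fixed $\bt$ obeying \eqref{GBE}, the function $F_O(\bt|\bt)$ depends on $\lambda$ only through the independent variables $G_{jj}$. It has degree at most one in each of them, and the coefficient of $\prod_jG_{jj}$ is $\tr(O\rho)$. The right-hand side of \eqref{mean} has the same properties.

We first prove \eqref{mean} when $G\nu=0$ for a vector $\nu$ with nonzero entries. Put $t'_j=t_j+\varepsilon\nu_j$. Let the components of $\lambda$ be the interpolation polynomials for which both sets satisfy \eqref{GBE}. They converge as $\varepsilon\to0$, and the limit obeys $G\nu=0$. So we have to compute the limit of \eqref{off}. Let
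\[
Y_j=-J_{f_j}(t_j)J_{e_j}(t'_j),\qquad N_j=Y_j+\frac{J_{\alpha_j}(t'_j)}{\varepsilon\nu_j}.
\]
The second term cancels the pole of $Y_j$, so $N_j\to-\!:\!J_{f_j}J_{e_j}\!:(t_j)$. Write $Y_S$ and $N_S$ for the products over $j\in S$. Each factor of $\rho$ has weight zero. Hence \eqref{Ward} removes the Cartan currents and gives
\begin{equation}\label{NY}
\<N_S\>_O=\sum_{S'\subset S}\<Y_{S'}\>_O\prod_{j\in S\setminus S'}\Bigl(-\sum_{k\in S'}w_{jk}\Bigr),\qquad
w_{jk}=-G_{jk}\frac{\nu_k}{\nu_j}+O(\varepsilon).
\end{equation}

Let $\mathcal R(S)$ be the sum over forests on $\{1,\dots,n\}$ with root set $S$, where an edge from $j$ to its parent $k$ has weight $w_{jk}$. We claim that
\[
\<Y_1\cdots Y_n\>_O=\sum_S\mathcal R(S)\<N_S\>_O .
\]
Indeed, substitute \eqref{NY}. The coefficient of $\<Y_{S'}\>_O$ is a sum over forests with root set $S'$ in which an arbitrary subset of the children of the roots is marked, with a sign for each mark. It vanishes unless $S'=\{1,\dots,n\}$. By the matrix-tree theorem $\mathcal R(S)\to\det G_{S^c}$. This proves \eqref{mean} when $G\nu=0$.

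Both sides of \eqref{mean} are rational in $\bt$, so we may take $\bt$ real. Choose $\nu_j=1$ on $\bu$ and $\nu_j=-1$ on $\bv$. Then $-\nu_jG_{jk}\nu_k$ is the Laplacian of a complete graph with positive weights, and it has corank one. Hence the map $\nu\mapsto(G_{jj})$ has an image of dimension $n-1$ inside the hypersurface $\det G=0$. The polynomial $\det G$ is irreducible in the variables $G_{jj}$, because a factorization would force some off-diagonal entry $G_{jk}$ to vanish. So the difference of the two sides of \eqref{mean} is a constant multiple of $\det G$. The coefficient of $\prod_jG_{jj}$ shows that the constant is zero. Proposition~\ref{P-mean} is proved. \qed

\section{Fusion of Bethe parameters}\label{S-fus}

From now on $O=\E_{11}\ot\E_{11}$ and $z_1=z_2=0$. We use the elementary language of vertex algebras \cite{Kac}.

\subsection{Bethe parameters as Virasoro fields}

For $i<j$ and $h=\E_{ii}-\E_{jj}$ let
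\[
S_{ij}=\tfrac14\bigl(:\!J_{\E_{ij}}J_{\E_{ji}}\!:+:\!J_{\E_{ji}}J_{\E_{ij}}\!:+\tfrac12:\!J_hJ_h\!:\bigr)
\]
be the Sugawara field of the corresponding $\mathfrak{sl}_2$. Let $\cA$ be the vertex algebra generated by the $S_{ij}$ and the Cartan currents. The modes of the Cartan currents commute with each other, and their commutators with the modes of $S_{ij}$ are again such modes. So the negative Cartan modes span an ideal $\cI\subset\cA$.

For the same reason, a correlation function of fields of $\cA$ on a vector of weight zero vanishes if one of the fields lies in $\cI$. To see this, move the negative Cartan modes to the left and the other ones to the right. Thus our correlation functions are matrix elements between the top vectors of a graded $\cA/\cI$-module. Its top is the zero weight space of ${\rm End}(\CC^3\ot\CC^3)$.

Let $\cF$ be the even part of the algebra of $\mathfrak h$-valued symplectic fermions \cite{Kau}, with $\chi_i^+(t)\chi_j^-(s)\sim-\delta_{ij}/(t-s)^2$ in an orthonormal basis. Put $\cV=(\cA/\cI)\ot\cF$, and take vacuum expectation values in the second factor.

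The orthogonal projectors $\Pi_{12},\Pi_{23},\Pi_{13}$ onto the root lines form a basis of the symmetric operators on $\mathfrak h$. Their sum is $\frac32\mathbb I$. Define a linear map $A\mapsto\om(A)\in\cV$ by
\[
\om_{ij}=\om(\Pi_{ij})=S_{ij}+:\!(\chi^+,\Pi_{ij}\chi^-)\!:\,.
\]
Let $\om_{(j)}=\om_{12}$ for $t_j\in\bu$, and $\om_{(j)}=\om_{23}$ for $t_j\in\bv$. We have $:\!J_{\E_{ji}}J_{\E_{ij}}\!:\ \equiv2S_{ij}$ modulo $\cI$. By Wick's theorem, \eqref{mean} becomes
\begin{equation}\label{master}
\frac{C(\bt)\,O\,B(\bt)}{C(\bt)B(\bt)}=\frac1{\det\Gamma}\Bigl\<\prod_{j=1}^n\bigl(x_j+\om_{(j)}(t_j)\bigr)\Bigr\>_O,\qquad
\Gamma=-\tfrac12G,\quad x_j=\Gamma_{jj}.
\end{equation}

For a field $X$ of weight two we write $X(t)=\sum X_kt^{-k-2}$. We abbreviate $\om=\om_{23}$ and denote its modes by $L_k$.

\begin{lemma}\label{L-OPE}
{\rm(i)} The field $\om(\mathbb I)$ is the conformal vector of $\cV$, and
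\begin{equation}\label{OPE}
\om(A)(t)\,\om(B)(s)=-\frac{\tr AB}{(t-s)^4}+\frac{\om(AB+BA)(s)}{(t-s)^2}+O\bigl((t-s)^{-1}\bigr).
\end{equation}
{\rm(ii)} The eigenvalues of $L_0$ on $\cV$ are real and non-negative. Its generalized kernel $\cV_0$ is annihilated by all $L_k$ with $k\ge-1$.
\end{lemma}

The proof is given in appendix~\ref{A-OPE}. Operator products of the form \eqref{OPE} were studied in \cite{AM}, and $\cV_0$ is the coset algebra of $\om$ in the sense of \cite{GKO}.

The vector $\rho$ is invariant under $\E_{23}$ and $\E_{32}$, so $L_k\rho=0$ for $k\ge-1$. Let $X$ be a product of fields of $\cV_0$. Then $\om(s)$ has no pole at the origin or at the arguments of $X$, and it vanishes at infinity. Its Ward identity is thus the vacuum one, and
\begin{equation}\label{factor}
\Bigl\<X\prod_j\bigl(x_j+\om(s_j)\bigr)\Bigr\>_O=\<X\>_O\,\det\Gamma,\qquad
\Gamma_{jj}=x_j,\quad\Gamma_{jk}=-\frac1{(s_j-s_k)^2}.
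\end{equation}

\subsection{A commuting field}

Let $b_1,b_2$ be the simple roots normalized to unit length. Define a unit vector $p\perp b_2$ by $b_1=\frac{\sqrt3}2p-\frac12b_2$. Put
\[
\om_\perp=\om(p\ot p)=\om(\mathbb I)-\om,\qquad U=\om(Z),\quad Z=(p+ib_2)\ot(p+ib_2).
\]
By \eqref{OPE}, $\om_\perp\in\cV_0$. Since $Z^2=0$, the product $U(t)U(s)$ has at most a simple pole. Being symmetric, it is regular, so all the modes $U_k$ commute. From $Z\Pi_{23}+\Pi_{23}Z=Z-\mathbb I$ we get
\begin{equation}\label{Uom}
U_2\om=\mathbf 1,\quad U_1\om=0,\quad U_0\om=U-\om(\mathbb I),\quad U_0\om(\mathbb I)=2U,\quad U_{-1}\om(\mathbb I)=\partial U .
\end{equation}

For $X\in\cV$ let $o(X)=\<X(1)\>$ be its zero mode on the top space. The commutator formula for modes gives
\begin{equation}\label{Zhu}
[o(\om(A)),o(X)]=o\bigl((\om(A)_{-1}+\om(A)_0)X\bigr).
\end{equation}

The vector $\rho$ lies in ${\rm End}({\rm Sym}^2\CC^3)=\mathbf 1\oplus\mathbf 8\oplus\mathbf{27}$. The zero weight space of this module has a basis of the projectors $[ij]=[ji]$ onto the weight vectors of ${\rm Sym}^2\CC^3$, and $\rho=[11]$. The operator $\kappa_{ij}=o(\om_{ij})=\frac12\ad\E_{ij}\ad\E_{ji}$ is symmetric in $i,j$. For $\{i,j,k\}=\{1,2,3\}$ it acts by
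\[
[ii]\mapsto[ii]-[ij],\quad [ij]\mapsto2[ij]-[ii]-[jj],\quad [ik]\mapsto\tfrac12([ik]-[jk]),\quad [kk]\mapsto0 .
\]
The zero weight space of $\mathbf{27}$ is spanned by
\begin{gather*}
\phi_0=3[11]-3[12]-3[13]+[22]+[23]+[33],\\
\phi_1=2[13]-2[12]+[22]-[33],\qquad \phi_2=[22]-2[23]+[33].
\end{gather*}
It is preserved by all correlation functions of fields of $\cV$. On it $o(\om(\mathbb I))=\frac83$ and $K=\kappa_{23}={\rm diag}(0,1,3)$. The operator $\kappa_{12}-\kappa_{13}$ maps
\[
\phi_0\mapsto4\phi_1,\qquad\phi_1\mapsto\tfrac43\phi_0+\tfrac53\phi_2,\qquad\phi_2\mapsto\phi_1 .
\]
We have $Z=\mathbb I-2\Pi_{23}+\epsilon(\Pi_{12}-\Pi_{13})$ with $\epsilon=-2i/\sqrt3$. Hence, in this basis,
\begin{equation}\label{kappa}
\kappa=o(U)=\begin{pmatrix}8/3&4\epsilon/3&0\\ 4\epsilon&2/3&\epsilon\\ 0&5\epsilon/3&-10/3\end{pmatrix},\qquad
\kappa^3=D=-\frac{640}{27}.
\end{equation}
On $\mathbf 1$ and $\mathbf 8$ the operator $o(U)$ is nilpotent. The fact that $D\ne0$ is what distinguishes two sites from one.

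\begin{lemma}\label{L-Psi}
Let $\Phi=U_{-1}^6\om$, a field of weight $8$. Then
\begin{equation}\label{U6}
U(t+\delta)^6\,\om(t)=\delta^{-6}\bigl(\Phi(t)+O(\delta)\bigr).
\end{equation}
Let $\Psi$ be the component of $\Phi$ in $\cV_0$ under the spectral decomposition of $L_0$. Then $o(\Psi)\phi_0=18D^2\phi_0\ne0$.
\end{lemma}

\begin{proof}
The vector $U_{k_1}\cdots U_{k_6}\om$ enters \eqref{U6} with the power $\delta^{-12-\sum k_i}$. Suppose that it is nonzero. The modes commute, so we can apply \eqref{Uom} to any of them first. No index equals $1$ or exceeds $2$. If one index is $2$, the others act on the vacuum and are at most $-2$. If the largest index is $0$, at most one other index lies in $\{0,-1\}$, because $U_0$ and $U_{-1}$ annihilate $U$ and $\partial U$. In both cases $\sum k_i\le-8$. Otherwise all $k_i\le-1$. This proves \eqref{U6}.

The same argument shows that $(U_{-1}+U_0)^6\om=\Phi$. By \eqref{Zhu},
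\[
o(\Phi)=\sum_{j=0}^6(-1)^j\binom6j\kappa^{6-j}K\kappa^j .
\]
We compute the $(0,0)$ entry. The terms $j=0,3,6$ vanish, because $\kappa^3$ is a scalar and $K\phi_0=0$. From \eqref{kappa} we have $(\kappa^2)_{00}=0$ and $K\kappa\phi_0=(\kappa-\frac83)\phi_0$. This gives $(\kappa^2K\kappa)_{00}=D$, and in the same way $(\kappa K\kappa^2)_{00}=D$. So $o(\Phi)_{00}=(-6+15+15-6)D^2=18D^2$.

For any $X$, the field of $L_{-1}X$ is $[L_{-1},X(t)]$. Now $L_{-1}\phi_0=0$, and the image of $L_{-1}$ has no top component. Hence $o(L_{-1}X)\phi_0=0$, and \eqref{Zhu} gives $o(L_0X)_{00}=[K,o(X)]_{00}=0$. Since $\Phi-\Psi$ lies in the image of $L_0$, we obtain $o(\Psi)_{00}=18D^2$. Finally $o(\Psi)$ commutes with $K$, so $\phi_0$ is its eigenvector.
\end{proof}

\subsection{Realizable fields}

We now describe the fields that can replace the factors in \eqref{master}. A family of elements of $\cV$ is called {\it realizable} if it is obtained from the families $x+\om_{12}$ and $x+\om_{23}$ by finitely many steps of the following kind. One places finitely many realizable fields at distinct points $t+\sigma_i\delta$, multiplies them by a scalar, and takes the limit $\delta\to0$ of the operator product. The product must contain no negative powers of $\delta$. The scalar and the parameters of the factors are rational functions of $\delta$ and of the new parameters. All constants are algebraic numbers.

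Thus a realizable field is an iterated limit of a fixed number of Bethe parameters. Several such fields at distinct points can be produced with the same variables $\delta$.

\begin{prop}\label{P-real}
The families $x+\om_\perp$ and $x+\om+y^6\Psi$ are realizable.
\end{prop}

\begin{proof}
{\it Step 1.} We have $\tr\Pi_{12}\Pi_{23}=\frac14$ and $\Pi_{12}\Pi_{23}+\Pi_{23}\Pi_{12}=-\frac12(b_1\ot b_2+b_2\ot b_1)$. By \eqref{OPE}, for $r\ne0$,
\[
-2r\delta^2\Bigl(x-\frac r{2\delta^2}+\om_{12}(t+\delta)\Bigr)\Bigl(-\frac1{2r\delta^2}+\om_{23}(t)\Bigr)
\ \longrightarrow\ x+\om(\beta\ot\beta)(t),
\]
where $\beta=b_1+rb_2$. For $r=\frac12$ and $r=e^{i\pi/3}$ the field $\om(\beta\ot\beta)$ equals $\frac34\om_\perp$ and $\frac34U$ respectively. So $x+\om_\perp$ and $x+U$ are realizable.

{\it Step 2.} Products of the fields $U$ are regular. Hence $1+y^6U^6=\prod_{\zeta^6=-1}(1-\zeta yU)$ is realizable. By \eqref{U6},
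\[
\bigl(1+y^6\delta^6U(t+\delta)^6\bigr)\bigl(x+\om(t)\bigr)\ \longrightarrow\ x+\om(t)+y^6\Phi(t).
\]

{\it Step 3.} It remains to project $\Phi$ onto $\cV_0$. Let $\zeta=e^{2\pi i/9}$, and let $X$ have components of weight at most $8$. Expand
\[
\prod_{j=1}^9\bigl(1+\eta\,\delta^2\zeta^{2j}\,\om(t+\delta\zeta^j)\bigr)\,X(t)=\sum_k\delta^{-k}(\mathcal D_kX)(t).
\]
Here $\mathcal D_k$ is a combination of products of the modes $L_i$ of total degree $k$. The left-hand side is invariant under $\delta\to\zeta\delta$, so only multiples $k$ of $9$ occur. The terms with $k\ge9$ vanish for reasons of weight. Hence the limit $\delta\to0$ exists and equals $\mathcal D(\eta)X$, where $\mathcal D=\mathcal D_0$.

The operator $\mathcal D(\eta)$ is polynomial in $\eta$, commutes with $L_0$, and equals $1+9\eta L_0+O(\eta^2)$. It multiplies $\om$ by a scalar $d_2(\eta)$. By lemma~\ref{L-OPE}(ii), it multiplies the vacuum and all of $\cV_0$ by one scalar $d_0(\eta)=1+O(\eta^2)$. Applying this step $k$ times and rescaling $x$, we see that $x+\om+y^6X$ is realizable for every $X$ with algebraic parameters in the set
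\[
W_k=\Bigl\{\eta_0^6\prod_{i=1}^k\frac{\mathcal D(\eta_i)}{d_2(\eta_i)}\,\Phi\ :\ \eta_0\ne0,\quad \eta_i\,d_0(\eta_i)\,d_2(\eta_i)\ne0\Bigr\}.
\]
The construction depends rationally on the $\eta_i$.

The Zariski closures of the $W_k$ are irreducible cones in the finite-dimensional space of fields of weight $8$. They increase with $k$, because $\mathcal D(0)=1$. Hence they stabilize at some $k_0$. Take a small $\eta<0$. By lemma~\ref{L-OPE}(ii), the operator $\mathcal D(\eta)/d_0(\eta)$ has spectral radius less than one on every generalized eigenspace of $L_0$ with nonzero eigenvalue. Its powers applied to $\Phi$ therefore converge to $\Psi$. Thus $\Psi$ lies in the closure of $W_{k_0}$.

All these objects are defined over the algebraic numbers. By curve selection there are Laurent polynomials $\eta_0(\delta),\dots,\eta_{k_0}(\delta)$ with algebraic coefficients along which the point of $W_{k_0}$ tends to $\Psi$. This last limit realizes $x+\om+y^6\Psi$.
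\end{proof}

The construction in this proof is made once and does not depend on the matrix whose permanent we compute. We need only its existence.

\section{Reduction from the permanent}\label{S-per}

We use two more lemmas, proved in appendices~\ref{A-Schur} and~\ref{A-chain}. The first one says that additional parameters of type $\bv$ can replace the kernel in \eqref{factor} by an arbitrary symmetric matrix.

\begin{lemma}\label{L-Schur}
Let $t_1,\dots,t_k$ be distinct, and let $A$ be a symmetric $k\times k$ matrix. One can add polynomially many points $s$ and choose all the diagonal entries of the matrix $\Gamma$ in \eqref{factor} with the following property. The Schur complement of the block $\Gamma_{\rm add}$ of the added points tends to $A$ in the iterated limit $\delta\to0$, $\Lambda\to\infty$. The added points and the diagonal entries are rational functions of the data, of $\delta$ and $\Lambda$, and of one more variable. They can be computed in polynomial time.
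\end{lemma}

The second lemma says that the arguments in \eqref{master} can be prescribed freely in an actual chain.

\begin{lemma}\label{L-chain}
Let $t_j$ and $x_j$, $j=1,\dots,n$, be rational functions over $\mathbb Q$ of a fixed number of variables. Let the $t_j$ be distinct and nonzero, and let both types occur. Then the rational function $\<\prod_j(x_j+\om_{(j)}(t_j))\>_O$ can be computed from the mean values of either operator \eqref{ops}, for either $\RR$-matrix. The time and the number of instances are polynomial in $n$ and in the degrees and bit lengths of the data.
\end{lemma}

\begin{proof}[Proof of theorem~\ref{T-main}]
The fields $\om_\perp$ and $\Psi$ commute with $\om$. So their correlation functions commute with $K$ and have the eigenvector $\phi_0$. For a set $\bar\tau$ define a scalar $g(\bar\tau)$ by
\[
\Bigl\<\bigl(\om_\perp(1)-\tfrac83\bigr)\prod_{\tau\in\bar\tau}\Psi(\tau)\Bigr\>\phi_0=g(\bar\tau)\,\phi_0 .
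\]
Then $g(\emptyset)=0$. For one variable, $g(\tau)$ is a fixed nonzero rational function. Indeed, $(\om_\perp)_0\Psi=8\Psi$. By lemma~\ref{L-Psi}, the Laurent expansion of $\<\om_\perp(s)\Psi(\tau)\>\phi_0$ at $s=\tau$ therefore has a nonzero term of order $-2$, and the claim follows by homogeneity. Choose distinct integers $\tau_1,\dots,\tau_N\ge2$ of size $O(N)$ with $g(\tau_k)\ne0$.

Let $M$ be the given matrix, with $N\ge2$, and let $R$ and $\theta$ be variables. For $k,i=1,\dots,N$ put
\[
t_{ki}=\tau_kR^{3i},\qquad y_{ki}=M_{ki}\,\theta R^{4i}.
\]
Let $A$ be the $N^2\times N^2$ matrix that is block diagonal in $k$, each block being the Laplacian of a path on the vertices $i=1,\dots,N$. Each block has determinant $0$, and its principal minors of order $N-1$ equal $1$. Apply lemma~\ref{L-Schur} to the points $t_{ki}$ and the matrix $A$. Consider
\begin{equation}\label{final}
\mathcal P=\frac1{\det\Gamma_{\rm add}}\Bigl\<X\prod_{k,i}\bigl(x_{ki}+\om(t_{ki})+y_{ki}^6\Psi(t_{ki})\bigr)\prod_s\bigl(x_s+\om(s)\bigr)\Bigr\>_O,
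\end{equation}
where
\[
X=R^{-6}\om_\perp(R^{-3})\,\bigl(\om_\perp(1)-1\bigr)\prod_{i=1}^N\bigl(R^{6i}\om_\perp(R^{3i})-\tfrac83\bigr).
\]

Expand \eqref{final} according to the set $S$ of pairs $(k,i)$ for which the term with $\Psi$ is taken. By \eqref{factor} and lemma~\ref{L-Schur}, in the limit $\delta\to0$, $\Lambda\to\infty$ we get
\[
\mathcal P\ \longrightarrow\ \sum_S\theta^{6\#S}\det A_{S^c}\Bigl\<X\prod_{(k,i)\in S}M_{ki}R^{24i}\Psi(\tau_kR^{3i})\Bigr\>_O .
\]
The fields fall into groups at the scales $R^{3i}$, $i=-1,0,\dots,N$. Each field carries the power of its scale equal to its weight. An intermediate state of degree $d$ between two consecutive groups is suppressed by $R^{-3d}$. So, as $R\to\infty$, the correlation function becomes the ordered product of the correlation functions of the groups, acting on the top space.

The components of $\rho$ in $\mathbf 1$, $\mathbf 8$, $\mathbf{27}$ are eigenvectors of $o(\om_\perp)$ with eigenvalues $0$, $1$, $\frac83$. The last component is $\frac1{10}\phi_0$. The first two factors of $X$ thus map $\rho$ to $\frac49\phi_0$. Since $\tr(O\phi_0)=3$, the limit is
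\begin{equation}\label{limit}
\frac43\sum_S\theta^{6\#S}\det A_{S^c}\prod_{(k,i)\in S}M_{ki}\ \prod_{i=1}^Ng\bigl(\{\tau_k:(k,i)\in S\}\bigr).
\end{equation}
The determinant vanishes unless $S$ meets every row $k$. The last product vanishes unless $S$ meets every column $i$. The smallest such sets are the graphs of permutations. Hence \eqref{limit} equals
\begin{equation}\label{per}
\frac43\,\theta^{6N}\prod_{k=1}^Ng(\tau_k)\cdot\per M+O(\theta^{6N+6}).
\end{equation}

It remains to compute $\mathcal P$. By proposition~\ref{P-real}, each factor in \eqref{final} is an iterated limit of a bounded number of Bethe parameters. A factor with $y_{ki}=0$ is a single Bethe parameter. So, up to a known scalar factor, $\mathcal P$ is an iterated limit of one correlation function $\<\prod_j(x_j+\om_{(j)}(t_j))\>_O$ with polynomially many factors.

The data $t_j,x_j$ are rational functions of polynomial degree and bit length. The number of their variables does not depend on $N$, and their coefficients lie in a fixed number field. Replace a generator of this field by one more variable, apply lemma~\ref{L-chain}, and substitute the generator back. The substitution is allowed, since the correlation function has poles only where two points coincide or a point equals $0$.

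Determinants and limits of rational functions of a fixed number of variables are computed in polynomial time. So we obtain \eqref{per}, and with it $\per M$.
\end{proof}

\section*{Conclusion}

We have shown that knowing the Bethe parameters of a $GL(3)$ eigenstate does not make its short-distance correlation functions easy to compute. In the Gaudin limit, the parameters of each type separately behave as free fermions. An operator with a component in the representation $\mathbf{27}$ detects an interaction between the two types, measured by the constant $D$ in \eqref{kappa}. This interaction is enough to produce the permanent.

Theorem~\ref{T-main} is about exact values for arbitrary inhomogeneities and eigenstates, which is the generality of the algebraic Bethe ansatz formulas for $GL(2)$. It does not exclude approximations, or special results for the ground state of the infinite homogeneous chain such as those of \cite{Koy,BHN,RK}. In the trigonometric case it excludes formulas in which $q$ is a parameter. We have not proved hardness for a single fixed value of $q$, because the reduction passes through the Gaudin limit. We also leave open the case of invariant operators on three sites.

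\appendix

\section{Proof of lemma~\ref{L-OPE}}\label{A-OPE}

(i) The fermionic parts satisfy \eqref{OPE} by Wick's theorem. We check that the fields $S_{ij}$ satisfy it modulo $\cI$, without the central term. There is no pole of order four, since the level is zero. The coefficient of the pole of order three is a current of weight zero, so it lies in $\cI$. Each $S_{ij}$ is a Virasoro field. Finally,
\[
\Pi_{23}\Pi_{12}+\Pi_{12}\Pi_{23}=\tfrac12(\Pi_{23}+\Pi_{12}-\Pi_{13}).
\]
By Weyl symmetry it is thus enough to prove that, modulo $\cI$,
\begin{equation}\label{A1}
(S_{23})_0(S_{12}+S_{13})\equiv S_{23},\qquad (S_{23})_0(S_{12}-S_{13})\equiv S_{12}-S_{13}.
\end{equation}

The Sugawara field of $\mathfrak{sl}_3$ at level zero is congruent to $\frac23(S_{12}+S_{23}+S_{13})$. So $\om(\mathbb I)$ is the conformal vector. The mode $(S_{23})_0$ maps the Sugawara field to $2S_{23}$, and this gives the first relation in \eqref{A1}.

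For the second one, represent $S_{12}-S_{13}$ by its terms $Y$ without Cartan currents. Use the identity $a_1b_{-1}c_{-1}\mathbf 1=[[a,b],c]_{-1}\mathbf 1$. For $a=\E_{23}$ and for $a=\E_{32}$, the contributions of $S_{12}$ and $S_{13}$ to $a_1Y$ both equal $\frac14a_{-1}\mathbf 1$ and cancel. The higher modes annihilate $Y$ as well. Hence, modulo $\cI$, the mode $(S_{23})_0$ acts on $Y$ by the Casimir operator, whose value on spin $j$ is $j(j+1)/2$. The vector $Y$ has spin one, and \eqref{A1} follows.

(ii) Take a generalized eigenvector of $(S_{23})_0$ in the vacuum module of level zero. The positive modes of the corresponding $\mathfrak{sl}_2$ currents lower both its eigenvalue and its weight. After applying finitely many of them we reach a nonzero vector annihilated by all of them. On such vectors $(S_{23})_0$ is the Casimir operator. So all eigenvalues are non-negative.

A vector in the generalized kernel is therefore annihilated by the positive modes, and it has spin zero. Thus it is annihilated by all non-negative modes of these currents, and hence by $(S_{23})_k$ for $k\ge-1$. These properties pass to $\cA/\cI$, since the weight spaces are finite-dimensional. They are evident for $\cF$, and so they hold in the tensor product. \qed

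\section{Proof of lemma~\ref{L-Schur}}\label{A-Schur}

Number the pairs $a<b$ of indices by $r=1,\dots,r_0$. For each pair define a vector $w^r$ by $w^r_a=1$ and $w^r_b=\Gamma_{ab}-A_{ab}$, with all other entries zero. Set $x_a=A_{aa}+\sum_r(w^r_a)^2$. The block of $\Gamma$ on the points $t_a$ is then $A+\sum_rw^r(w^r)^{\sf T}$. We have to subtract the rank one terms.

Let $p_r$ be a polynomial of degree at most $k$ with $p_r'(t_a)=w^r_a$ for all $a$. Let $P=2kr_0+1$, and let $\sigma$ be a variable. For each $r$ add the points $s_{rj}=\Lambda^r+\delta\sigma^j$, $j=0,\dots,P-1$. Define a vector $\nu^r$ supported on them by
\[
F_r(t)=p_r(t)\prod_{j}\frac{\Lambda^r}{s_{rj}-t}=\sum_j\frac{\nu^r_j}{t-s_{rj}} .
\]
At any point $t$ outside this group, the component of $\Gamma\nu^r$ is $F_r'(t)$. Choose the diagonal entries in the group so that $(\Gamma\nu^r)_{rj}=\delta_{j0}/\nu^r_0$. In each group use the basis formed by $\nu^r$ and the coordinate vectors with $j\ge1$. This change of basis does not affect the Schur complement. We have $(\nu^r)^{\sf T}\Gamma\nu^r=1$, and $\nu^r$ is $\Gamma$-orthogonal to the other basis vectors of its group.

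Let $\delta\to0$. The block of one group, multiplied by $\delta^2$, tends to the matrix with off-diagonal entries $-(\sigma^j-\sigma^l)^{-2}$ and null vector $\nu_j=\prod_{l\ne j}(\sigma^j-\sigma^l)^{-1}$. For $\sigma=e^{2\pi i/P}$ we have $\nu_j=\sigma^j/P$, and
\[
-\frac{\nu_j\nu_l}{(\sigma^j-\sigma^l)^2}=\frac1{P^2|\sigma^j-\sigma^l|^2}>0 .
\]
By the matrix-tree theorem, the minor on the indices $j\ge1$ is nonzero for this $\sigma$. Hence it is a nonzero rational function of $\sigma$.

So the blocks with $j\ge1$ have inverses of order $\delta^2$, while all the other entries stay bounded in the new basis. These blocks drop out of the Schur complement in the limit. There remain the vectors $\nu^r$. Their couplings to the points $t_a$ are $F_r'(t_a)$, where now $F_r(t)=p_r(t)(1-t/\Lambda^r)^{-P}$. For large $\Lambda$ and $r<r'$ their mutual couplings are
\[
(\nu^r)^{\sf T}\Gamma\nu^{r'}=\oint_{|t|=\Lambda^{r'}/2}\frac{dt}{2\pi i}\,F_r(t)F'_{r'}(t).
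\]
On this circle $F_r=O(\Lambda^{kr_0-P})$ and $tF'_{r'}=O(\Lambda^{kr_0})$. As $\Lambda\to\infty$, the mutual couplings are therefore $O(\Lambda^{-1})$, while $F_r'(t_a)\to w^r_a$. The Schur complement tends to $A$. \qed

\section{Proof of lemma~\ref{L-chain}}\label{A-chain}

\subsection{A rational family of instances}

We use the additive variables of \eqref{scaling}. In them $\fun(z,z')=(z^+-z')/(q(z-z'))$. In the trigonometric case $z^+=q^2z+(q^2-1)/c$, and in the rational case $q=1$ and $z^+=z+c$. In both cases $z^+=z+c+O(c^2)$. If a polynomial $Q$ has the zeros $\bar z$, then
\begin{equation}\label{lin}
\fun(z,\bar z)=q^{-\deg Q}\,Q(z^+)/Q(z).
\end{equation}

Let $Q_u$ and $Q_v$ be the monic polynomials whose zeros are the given points of the two types, and let $b=\deg Q_v$. Introduce new variables $c,\eta,\eta',\theta_1,\theta_2$. We keep the set $\bv$ and take for $\bu$ the zeros of
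\[
Q=Q_uW,\qquad W=W_0+\theta_1Q_v^3,\qquad\deg W_0<3b .
\]
For the inhomogeneities we take the zeros of
\[
z^2P(z),\qquad P=P_0+\theta_2Q^3,\qquad\deg P_0<3\deg Q .
\]
We want the Gaudin limit to have $\Gamma_{jj}=x_j+\eta$ at the given points and $\Gamma_{jj}=\eta'$ at the zeros of $W$.

At each $v_k$ impose three conditions: $W(v_k)=1$, the second equation \eqref{BE}, and a prescribed value of $W''(v_k)$. By \eqref{lin} they are linear in $W_0$. Both sides of \eqref{BE} are $1+O(c)$, and we divide their difference by $c$. At $c=0$ the system then prescribes $W$, $W'$ and $W''$ at the points $v_k$. This is a nonsingular Hermite interpolation problem. So $W_0$ is rational in all the variables and regular at $c=0$. The entry $G_{kk}$ equals $-(\log Q)''(v_k)$ plus terms independent of $W$. Hence the value of $W''(v_k)$ can be chosen to give the required diagonal entry. At $c=0$ the polynomials $W_0$ and $Q_v$ are coprime. So for generic $\theta_1$ the zeros of $W$ are simple, nonzero, and different from the given points.

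In the same way, at each zero of $Q$ impose $P=1$, the first equation \eqref{BE}, and the value of $P''$ that gives the required diagonal entry. These conditions are congruences modulo $Q$. They form a linear system over the field of rational functions of our variables, and this system is again nonsingular at $c=0$. For generic $\theta_2$ the zeros of $P$ also avoid $\bv$.

We have constructed, in polynomial time, a rational family of solutions of \eqref{BE}. At $c=0$ its Gaudin determinant is a nonzero polynomial in $\eta$ and $\eta'$. By \eqref{Glim}, $\ccc\bbb\ne0$ at a generic point of the family. Let $\mathcal E$ be the mean value of $\E_{11}^{(1)}\E_{11}^{(2)}$. From \eqref{Glim} and \eqref{master} we obtain
\begin{equation}\label{recover}
\Bigl\<\prod_{j=1}^n\bigl(x_j+\om_{(j)}(t_j)\bigr)\Bigr\>_O
=\lim_{\eta\to0}\ \det(\Gamma+\eta)\lim_{\eta'\to\infty}\ \lim_{c\to0}\ \mathcal E ,
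\end{equation}
where $\Gamma$ is the $n\times n$ matrix of the given data.

For the operator $\PP_{13}\PP_{24}$ we replace $z^2$ by $z^2(z-w)^2$, so that $z_3=z_4=w$, and take the additional limit $w\to\infty$ at the end. Since $\gamma(\infty)=1$, the third and fourth tensor factors in \eqref{mean} tend to $\E_{11}$. For any $X\in{\rm End}(\CC^3\ot\CC^3)$ we have
\[
\tr\bigl(\PP_{13}\PP_{24}\,(X\ot\E_{11}\ot\E_{11})\bigr)=\tr\bigl((\E_{11}\ot\E_{11})X\bigr).
\]
So we arrive at the same function \eqref{recover}.

\subsection{Interpolation}

Call a polynomial with integer coefficients {\it small} if its degree and the bit lengths of its coefficients are polynomially bounded. After clearing a common symmetric denominator, $\ccc\,O\,\bbb$ and $\ccc\bbb$ are small polynomials in the Bethe parameters and the inhomogeneities. Indeed, by \eqref{BV} they are sums of exponentially many products of polynomially many factors of bounded degree.

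They remain small when expressed through elementary symmetric functions. This follows from Cauchy's estimate, because a monic polynomial with coefficients in the unit disc has zeros of modulus at most $2$. Substituting our family, we see that $\mathcal E$ is a ratio of small polynomials in a fixed number of variables. For the same reason, the rational points of the family are instances outside the zero set of a nonzero small polynomial $\Delta$. We include the denominator of $\mathcal E$ in $\Delta$.

Let $d$ bound all the degrees. Choose integers $d\ll M_1\ll M_2\ll\cdots$ of polynomial bit length, growing so fast that one monomial of $\Delta$ dominates the sum of the others whenever the $i$th variable lies in $[M_i,2M_i]$ for every $i$. All points of the grid $\prod_i\{M_i,\dots,M_i+2d\}$ are then instances, and there are polynomially many of them.

Knowing $\mathcal E$ on the grid, we solve the linear system $\mathcal E_1=\mathcal E\,\mathcal E_2$ on the grid for a nonzero pair of polynomials of degree at most $d$. A polynomial of degree at most $2d$ that vanishes on the grid is zero. Hence $\mathcal E=\mathcal E_1/\mathcal E_2$ identically. The limits in \eqref{recover} can now be taken in polynomial time. \qed

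\end{document}
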